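\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\CDD{\overline{\DD}}
\def\OO{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\AAA{\mathcal{A}}
\def\KK{\mathcal{K}}
\def\LT{\mathcal{L}^{\TT}}
\def\RE{\operatorname{Re}}
\def\IM{\operatorname{Im}}
\def\INT{\operatorname{int}}
\def\PI{\mathrm{P}}
\def\BMO{\mathrm{BMO}}
\def\BMOA{\mathrm{BMOA}}

\newtheorem{THE}{Theorem}[section]
\newtheorem{LEM}[THE]{Lemma}
\newtheorem{CRL}[THE]{Corollary}
\newtheorem{OBS}[THE]{Observation}
\theoremstyle{definition}
\newtheorem{RM}[THE]{Remark}
\newtheorem{EX}[THE]{Example}

\begin{document}

\title{Complex geodesics in arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the complex geodesics of every convex domain in $\CC^n$ by necessary and sufficient geometric conditions on their boundary measures. This extends Zaj\k{a}c's description for tube domains. In the general statement the dual map is required to be bounded. We show that a dual map of class $H^1$ is not enough, which answers a question of Zaj\k{a}c and Zapa\l owski. We also give a sharp range of Hardy exponents which are enough, and we determine all planar convex domains in which the class $H^1$ is enough.
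\end{abstract}

\section{Introduction}

A holomorphic map $\varphi$ from the unit disc $\DD$ to a domain $D\subset\CC^n$ is a \emph{complex geodesic} if $f\circ\varphi=\mathrm{id}_\DD$ for some holomorphic $f:D\to\DD$, which is then called a \emph{left inverse} of $\varphi$. In a convex domain without complex affine lines any two points lie on a complex geodesic, by the Lempert theorem (see \cite{Le}, \cite[Chapter 8]{JP}, \cite{BS}). We are concerned with recognizing these maps from their boundary behaviour.

For a bounded convex domain the answer goes back to Lempert \cite{Le} and Royden and Wong \cite{RW}. A map $\varphi$ is a complex geodesic iff there is a \emph{dual map} $h$ of class $H^1$ such that, for almost every $\lambda$ in the unit circle, the covector $\bar\lambda h^*(\lambda)$ supports $D$ at $\varphi^*(\lambda)$. This criterion fails already in a half-plane. For convex tube domains Zaj\k{a}c \cite{Z1,Z2} repaired it by passing from radial limits to the boundary measure of $\varphi$. His description, \cite[Theorem 3.1]{Z2}, places separate geometric conditions on the absolutely continuous and singular parts of that measure.

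Zaj\k{a}c and Zapa\l owski \cite{ZZ} took up general convex domains. After complex lines are split off, such a domain has, in suitable coordinates, $d$ tube variables and $n-d$ remaining ones. They characterized geodesics by a family of inequalities in the interior of $\DD$ and deduced that the analogues of Zaj\k{a}c's boundary conditions, with $h$ of class $H^1$, are necessary \cite[Theorem 3.7]{ZZ}. They proved sufficiency when the projection $\hat D$ of $D$ onto the non-tube variables is bounded \cite[Theorem 3.9]{ZZ}, and asked whether it holds in general.

Our main result, Theorem \ref{main}, is a necessary and sufficient boundary description with no assumption on $\hat D$. The conditions are those of \cite{Z2,ZZ}, but the dual map is taken in $H^\infty$. The boundedness of the dual map of a geodesic comes from a familiar combination of the Schwarz--Pick and Harnack inequalities. The point is that it is exactly what the converse lacks. We also show that the condition linking $h$ with the singular part may be replaced by the normalization $h\bullet\varphi'\equiv1$.

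We then answer the question of \cite{ZZ} in the negative. The class $H^1$ is insufficient in \emph{every} convex domain which contains an open cone and no real line (Theorem \ref{negative}). On the other hand $\BMOA$ is always sufficient. So is $H^p$ for $p>1/(1-\theta)$, where $\pi\theta<\pi$ is the opening of the widest sector of a complex line contained in $\hat D$ (Theorem \ref{positive}). For each $\theta$ this range is the best possible, endpoint included. In the plane we decide for each convex domain whether $H^1$ is sufficient (Theorem \ref{plane}). For instance, it is so in $\{\RE z>|\IM z|^\gamma\}$, $\gamma\ge1$, iff $\gamma\geq2$.

Section \ref{prel} fixes the notation. Theorem \ref{main} is stated and illustrated in Section \ref{descr} and proved in Section \ref{proofs}. Unbounded dual maps are the subject of Section \ref{hardy}.

\section{Preliminaries}\label{prel}

We write $\TT=\partial\DD$, $\LT$ for the arc length on $\TT$, $u^*$ for the radial limit of $u$, and $\delta_D(z)$ for the euclidean distance from $z$ to $\partial D$. The abbreviation `a.e.' refers to $\LT$ unless another measure is named. For $z,w\in\CC^n$ let $z\bullet w=\sum z_jw_j$ and $\langle z,w\rangle=\RE(z\bullet w)$. Put $\nabla f=(\partial f/\partial z_1,\ldots,\partial f/\partial z_n)$. The Poisson integral of a measure $\mu$ on $\TT$ is
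$$\PI[\mu](w)=\frac1{2\pi}\int_\TT \PI_w\,d\mu,\qquad \PI_w(\lambda)=\frac{1-|w|^2}{|\lambda-w|^2}.$$
A map belongs to $H^p$ or $\BMOA$ if its components do. For the classical theory of these spaces see \cite{Du,Ga}. We often use Smirnov's theorem: a function from some $H^q$, $q>0$, with radial limits in $L^p$ lies in $H^p$.

Fix $0\le d\le n$ and write $z=(\hat z,\check z)\in\CC^{n-d}\times\CC^d$. The same accents are used for maps and measures. Set
$$X=\CC^{n-d}\times\RR^d,\qquad \Pi z=(\hat z,\RE\check z)\in X.$$
Following \cite{ZZ}, let $\AAA^n_d$ be the family of domains $D=\Pi^{-1}(\Omega)$, where the \emph{base} $\Omega\subset X$ is a convex domain containing no real affine line. The family $\AAA^n_n$ consists of the tubes studied in \cite{Z2}, and $\AAA^n_0$ of the convex domains without real lines. Every convex domain is affinely equivalent to a product $D\times\CC^k$ with $D$ in some $\AAA^n_d$ (see \cite[Section 1]{ZZ}). By the Liouville theorem, a map into $D\times\CC^k$ is a complex geodesic iff its first component is. Hence nothing is lost by working in $\AAA^n_d$.

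For $D\in\AAA^n_d$ with base $\Omega$ let $\hat D=\{\hat z:z\in D\}$ and, as in \cite{Z2},
\begin{align*}
W_D&=\{v\in X:\textstyle\sup_{x\in\Omega}\langle x,v\rangle<\infty\},\\
S_D&=\{y\in X:\langle y,v\rangle\le0\text{ for all }v\in W_D\},\\
P_D(v)&=\{p\in\overline\Omega:\langle x-p,v\rangle<0\text{ for all }x\in\Omega\},\quad v\in X.
\end{align*}
Thus $S_D$ is the \emph{recession cone} of $\Omega$: it consists of the vectors $y$ with $\Omega+[0,\infty)y\subset\Omega$, or equivalently of the limits of sequences $t_jx_j$ with $x_j\in\Omega$ and $t_j\searrow0$.

Let $\HH^d$ be the space of maps $\bar a\lambda^2+b\lambda+a$ with $a\in\CC^d$, $b\in\RR^d$. These are exactly the maps $h\in H^1$ with $\bar\lambda h^*(\lambda)\in\RR^d$ a.e. Define
\begin{align*}
\HH^n_d&=\{h\in\OO(\DD,\CC^n):\hat h\in H^1,\ \check h\in\HH^d\},\\
\MM^n_d&=\{\varphi\in\OO(\DD,\CC^n):\hat\varphi\in H^1,\ \RE\check\varphi\text{ is the Poisson integral of a measure}\}.
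\end{align*}
For $\varphi\in\MM^n_d$ we have $\Pi\varphi=\PI[\mu]$ with a unique $X$-valued measure $\mu$, the \emph{boundary measure} of $\varphi$. By \cite[Lemma 2.1]{Z2} it can be written as
\begin{equation}\label{dec}
\mu=g\,d\LT+\varrho\,d\nu,
\end{equation}
where $g$ is integrable, $\nu$ is finite, positive and singular to $\LT$, and $\|\varrho\|=1$. Here $g=\Pi\varphi^*$ a.e., and $\hat\varrho=0$ because $\hat\varphi\in H^1$.

\begin{LEM}[{\cite[Lemma 3.3]{ZZ}}]\label{image}
Let $D\in\AAA^n_d$ have base $\Omega$ and let $\varphi\in\OO(\DD,\CC^n)$. Then $\varphi(\DD)\subset\overline D$ iff $\varphi\in\MM^n_d$ and, in \eqref{dec}, $g\in\overline\Omega$ a.e. and $\varrho\in S_D$ $\nu$-a.e.
\end{LEM}

If in addition $\varphi(0)\in D$, then $\varphi(\DD)\subset D$ by the maximum principle.

Finally, let $U\subset\CC^m$ be a convex domain with recession cone $C$. Its \emph{aperture} $\theta(U)$ is the largest $\theta\in[0,1]$ for which there is $v\ne0$ with $e^{it}v\in C$ whenever $|t|\le\pi\theta/2$. For bounded $U$ we put $\theta(U)=0$. Note that $\theta(U)=1$ iff $U$ contains a half-plane of a complex line.

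\section{Description of complex geodesics in an arbitrary convex domain}\label{descr}

We now state the main result and draw its first consequences. The proof is given in Section \ref{proofs}.

\begin{THE}\label{main}
Let $D\in\AAA^n_d$ and let $\varphi\in\MM^n_d$ have the boundary measure \eqref{dec}. Then
\begin{center}
$\varphi(\DD)\subset D$ and $\varphi$ is a complex geodesic for $D$
\end{center}
iff there is a \emph{bounded} map $h\in\HH^n_d$, $h\not\equiv0$, such that:
\begin{enumerate}[(i)]
\item $g(\lambda)\in P_D(\bar\lambda h^*(\lambda))$ for a.e. $\lambda\in\TT$,
\item $\bar\lambda\check h(\lambda)\bullet\check\varrho(\lambda)\ge0$ for $\nu$-a.e. $\lambda\in\TT$,
\item $\varrho(\lambda)\in S_D$ for $\nu$-a.e. $\lambda\in\TT$,
\item $\varphi(0)\in D$.
\end{enumerate}
One may take $h=(\nabla f)\circ\varphi$ for any left inverse $f$. If a bounded $h\in\HH^n_d$ satisfies (i), (iii) and (iv), then (ii) is equivalent to
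\begin{enumerate}
\item[(ii$'$)] the function $h\bullet\varphi'$ is constant.
\end{enumerate}
Moreover, every bounded $h\in\HH^n_d$ satisfying (i)--(iv) has the following properties:
\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item equality holds in (ii), and $\nu$ is concentrated on the set where $\bar\lambda\check h(\lambda)$ lies on the boundary of $\check W_D=\{\check v:v\in W_D\}\subset\RR^d$,
\item $c=h\bullet\varphi'$ is a positive constant and $\|h\|\le4c/\delta_D(\varphi(0))$ on $\DD$,
\item for $z\in D$ the equation $h(\lambda)\bullet(\varphi(\lambda)-z)=0$ has exactly one solution $\lambda=f(z)$ in $\DD$, the function $f$ is a left inverse of $\varphi$, and $h=c\,(\nabla f)\circ\varphi$.
\end{enumerate}
\end{THE}

For $d=n$ every $h\in\HH^n_d$ is bounded, and we recover \cite[Theorem 3.1]{Z2}. For bounded convex domains, left inverses with affine fibres as in (vii) are studied in \cite{Zw}.

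Condition (ii$'$) leads to a version which mentions neither coordinates nor measures.

\begin{CRL}
Let $D\subset\CC^n$ be a convex domain without complex affine lines. A map $\varphi\in\OO(\DD,D)$ is a complex geodesic iff there is a bounded $h\in\OO(\DD,\CC^n)$ such that $h\bullet\varphi'\equiv1$ and, for a.e. $\lambda\in\TT$,
$$\langle z-\varphi^*(\lambda),\bar\lambda h^*(\lambda)\rangle<0\quad\text{for all }z\in D.$$
\end{CRL}

\begin{proof}
We may assume that $D\in\AAA^n_d$. Since $D$ is invariant under $\{0\}\times i\RR^d$, the inequality forces $\bar\lambda\check h^*\in\RR^d$ a.e. Hence it says precisely that $h\in\HH^n_d$ and (i) holds. Conditions (iii) and (iv) hold by Lemma \ref{image}. Now apply Theorem \ref{main}.
\end{proof}

\begin{EX}
Let $D=\{z\in\CC^2:\RE z_2>|z_1|\}\in\AAA^2_1$. Here $\hat D=\CC$, so \cite[Theorem 3.9]{ZZ} does not apply. We have $W_D=\{(v,-q):|v|\le q\}$. For $q>0$ the set $P_D(v,-q)$ is $\{0\}$ if $|v|<q$, and it is the ray $[0,\infty)(\bar v,q)$ if $|v|=q$.

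Suppose (i)--(iv) hold. After scaling, $h_2=-(\lambda-a)(1-\bar a\lambda)$ with $a\in\CDD$. Moreover $\check\varrho=1$, and $\nu$ is concentrated on $\{a\}\cap\TT$. If $\varphi_1\equiv0$, then $g=0$. Otherwise $g_2=|\varphi_1^*|$, $|h_1^*|=|\lambda-a|^2$ and $\bar\lambda h_1^*\varphi_1^*>0$ a.e. Thus $h_1$ is an inner function times $(1-\bar a\lambda)^2$, and $h_1\varphi_1$ is a positive multiple of $(\lambda-b)(1-\bar b\lambda)$ with $b\in\CDD$. If $|a|=1$, then $\varphi_1\in H^1$ forces $b=a$, and $\varphi_1$ is constant. We arrive at two families, with $\gamma\in\CC$ and $\beta\in\RR$. The first one is
$$\varphi(\lambda)=\Bigl(\gamma,\ |\gamma|+\alpha\frac{a+\lambda}{a-\lambda}+i\beta\Bigr),\qquad a\in\TT,\ \alpha>0.$$
The second one is
$$\varphi_1(\lambda)=\gamma B(\lambda)\Bigl(\frac{1-\bar b\lambda}{1-\bar a\lambda}\Bigr)^2,\qquad
\varphi_2(\lambda)=\frac1{2\pi}\int_\TT\frac{\zeta+\lambda}{\zeta-\lambda}|\varphi_1(\zeta)|\,d\LT(\zeta)+i\beta,$$
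where $a\in\DD$, $b\in\CDD$, $B$ is $1$ or $(\lambda-b)/(1-\bar b\lambda)$, and $\varphi_1$ is non-constant. All these maps satisfy (i)--(iv) with the corresponding bounded $h$, so they are exactly the complex geodesics for $D$.
\end{EX}

\section{Proof of Theorem \ref{main}}\label{proofs}

We first compute the boundary measure attached to a product $h\bullet\psi$, and then treat necessity and sufficiency in turn. The lemmas allow unbounded $h$, for use in Section \ref{hardy}.

For $G\in\OO(\DD)$ put
$$G^\flat(\lambda)=\frac{G(\lambda)-G(0)}\lambda+\lambda\overline{G(0)},\qquad \KK=\{G\in\OO(\DD):\RE G^\flat\ge0\}.$$
For $G=h\bullet(z-\varphi)$, this $G^\flat$ is the function $\psi_z$ of \cite{Z1,ZZ}. The operation $\flat$ is $\RR$-linear and continuous under locally uniform convergence, so $\KK$ is a closed convex cone. Clearly
\begin{equation}\label{flat}
\RE G^\flat=\PI[\RE(\bar\lambda G^*)\,d\LT]\qquad\text{if }G\in H^1.
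\end{equation}

\begin{LEM}\label{pairing}
Let $h\in\HH^n_d$ and let $\psi\in\MM^n_d$ have the boundary measure $g\,d\LT+\mu_s$, with $\mu_s$ singular. Assume that either
\begin{enumerate}[(a)]
\item $\hat h\bullet\hat\psi\in H^1$, or
\item one of $\hat h,\hat\psi$ is in $\BMOA$, and $\langle\bar\lambda h^*,g\rangle\ge0$ a.e.
\end{enumerate}
Then $\langle\bar\lambda h^*,g\rangle$ is integrable and
$$\RE(h\bullet\psi)^\flat=\PI\bigl[\langle\bar\lambda h^*,g\rangle\,d\LT+\bar\lambda\check h\bullet d\check\mu_s\bigr].$$
\end{LEM}

\begin{proof}
The tube variables are handled as in \cite[Lemma 3.7]{Z1}. Apply \eqref{flat} to $\check h(\lambda)\bullet\check\psi(r\lambda)$ and let $r\to1$. The map $\bar\lambda\check h$ is real and continuous on $\TT$, and $\RE\check\psi(r\lambda)\,d\LT$ tends weakly-* to $\check g\,d\LT+\check\mu_s$. So $\RE(\check h\bullet\check\psi)^\flat=\PI[\bar\lambda\check h\bullet(\check g\,d\LT+d\check\mu_s)]$.

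It remains to show that $\kappa=\RE(\bar\lambda\hat h^*\bullet\hat\psi^*)$ is integrable and $\RE(\hat h\bullet\hat\psi)^\flat=\PI[\kappa\,d\LT]$. In case (a) this is \eqref{flat}.

In case (b) we use the usual truncation of $\BMO$ functions (cf. \cite[Chapter IV]{St}). Call the two maps $u\in H^1$ and $b\in\BMOA$. The negative part of $\kappa$ is integrable, because $\kappa\ge-\bar\lambda\check h\bullet\check g$. Fix $w\in\DD$ and set
$$B=\PI_w\,\bar\lambda\,b^*,\qquad B_M=\min\{1,M/\|B\|\}\,B.$$
Smooth multipliers preserve $\BMO(\TT)$, and the radial retraction onto a ball is $1$-Lipschitz. Hence the $\BMO$ norms and the means of the $B_M$ are bounded. With $u_r(\lambda)=u(r\lambda)$, Fefferman's duality theorem \cite[Chapter VI]{Ga} gives
$$\Bigl|\RE\int_\TT u^*\bullet B_M\,d\LT-\RE\int_\TT u_r\bullet B_M\,d\LT\Bigr|\le C\|u-u_r\|_{H^1},$$
where $C$ does not depend on $r$ or $M$. Let $M\to\infty$. The first term equals $\int\min\{1,M/\|B\|\}\,\PI_w\kappa\,d\LT$, so it tends to $\int\PI_w\kappa\,d\LT\in(-\infty,\infty]$. The second tends to $2\pi\RE(u_r\bullet b)^\flat(w)$, by \eqref{flat}. Thus $\kappa$ is integrable, and letting $r\to1$ gives the formula at $w$.
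\end{proof}

The next lemma is a form of the Berkson--Porta formula \cite{BP}.

\begin{LEM}\label{zeros}
Let $G\in\KK$. For $\varepsilon>0$ the function $G+\varepsilon\lambda$ has exactly one zero in $\DD$, counted with multiplicity. If $G\in H^1$, then
$$G=(\lambda-a)(1-\bar a\lambda)F$$
for some $a\in\CDD$ and $F\in\OO(\DD)$ with $\RE F\ge0$. Any zero of $G$ in $\DD$ may serve as $a$.
\end{LEM}

\begin{proof}
For $|\lambda|=r$ we have $\RE(G(\lambda)/\lambda)\ge-(r^{-1}-r)|G(0)|$. So $(G+\varepsilon\lambda)/\lambda$ has positive real part on all circles close to $\TT$, and the argument principle gives the first claim.

If $G\in H^1$ vanishes at $a\in\DD$, then the quotient $F$ is in $H^1$ and $\RE F^*=\RE(\bar\lambda G^*)/|\lambda-a|^2\ge0$. If $G$ has no zero, apply this to $G+\varepsilon\lambda$ and let $\varepsilon\to0$ along a sequence for which the zeros converge.
\end{proof}

Apart from the bound on $h$, the following lemma is contained in \cite[Section 3]{ZZ}. We include a short proof of the whole statement.

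\begin{LEM}\label{nec}
Let $\varphi$ be a complex geodesic for $D\in\AAA^n_d$ with a left inverse $f$, and let $h=(\nabla f)\circ\varphi$. Then $h\bullet\varphi'\equiv1$, $\|h\|\le4/\delta_D(\varphi(0))$, $h\in\HH^n_d$, and (i)--(iv) hold.
\end{LEM}

\begin{proof}
The first claim is the chain rule. On $D$ the function $\delta_D$ is an infimum of positive real affine functions, so the Harnack inequality gives
$$\delta_D(\varphi(\lambda))\ge\frac{1-|\lambda|}{1+|\lambda|}\,\delta_D(\varphi(0)).$$
Apply the Schwarz--Pick lemma to $f$ on the affine discs of radius $\delta_D(\varphi(\lambda))$ centred at $\varphi(\lambda)$. We get
$$\|h(\lambda)\|\le\frac{1-|\lambda|^2}{\delta_D(\varphi(\lambda))}\le\frac4{\delta_D(\varphi(0))}.$$

Fix $z\in D$. For $t\in(0,1)$ the function $f_t=f((1-t)\varphi+tz)$ maps $\DD$ into $\DD$, so $(\lambda-f_t)/t\in\KK$ by \eqref{flat}. Letting $t\to0$ we obtain $h\bullet(\varphi-z)\in\KK$. Replace $z$ by $z+(0,isy)$ with $y\in\RR^d$, divide by $|s|$ and let $s\to\pm\infty$. This gives $\pm i\check h\bullet y\in\KK$. By \eqref{flat}, $\bar\lambda\check h^*\in\RR^d$ a.e., so $h\in\HH^n_d$.

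Since $h$ is bounded, Lemma \ref{pairing}(a) applies to $\varphi-z$. Hence the measure
$$\langle\bar\lambda h^*,g-\Pi z\rangle\,d\LT+\bar\lambda\check h\bullet\check\varrho\,d\nu$$
is positive. Its singular part gives (ii). Let $z$ run through a countable dense subset of $D$. We find that, for a.e. $\lambda$, the affine function $x\mapsto\langle x-g(\lambda),\bar\lambda h^*(\lambda)\rangle$ is non-positive on $\Omega$. As $h^*\ne0$ a.e. and $\Omega$ is open, it is negative there. Together with Lemma \ref{image} this gives (i) and (iii), and (iv) is obvious.
\end{proof}

\begin{LEM}\label{suff}
Let $D\in\AAA^n_d$, and let $\varphi\in\MM^n_d$ and $h\in\HH^n_d$ satisfy (i)--(iv). Then $\varphi(\DD)\subset D$ and (v) holds. Assume further that for every $\chi\in\OO(\DD,D)$
\begin{equation}\label{hyp}
\hat h\bullet(\hat\varphi-\hat\chi)\in H^1,\quad\text{or}\quad\hat h\in\BMOA,\quad\text{or}\quad\hat\varphi-\hat\chi\in\BMOA.
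\end{equation}
Then (vi) and (vii) hold. In particular $\varphi$ is a complex geodesic and $h$ is bounded.
\end{LEM}

\begin{proof}
Lemma \ref{image} and (iv) give $\varphi(\DD)\subset D$. By (i), $\bar\lambda h^*\in W_D$ a.e. By continuity, $\bar\lambda\check h(\lambda)$ lies in the closure of $\check W_D$ for every $\lambda\in\TT$. Therefore
\begin{equation}\label{sign}
\bar\lambda\check h(\lambda)\bullet y\le0\qquad\text{for }\lambda\in\TT,\ (0,y)\in S_D.
\end{equation}
The inequality is strict if $y\neq0$ and $\bar\lambda\check h(\lambda)\in\INT\check W_D$. With (ii) and (iii) this proves (v).

Let $\chi\in\OO(\DD,D)$ have the boundary measure $g_1\,d\LT+\varrho_1\,d\nu_1$. By (i) and Lemma \ref{image}, $\langle\bar\lambda h^*,g-g_1\rangle\ge0$ a.e. By \eqref{hyp}, Lemma \ref{pairing} applies to $\varphi-\chi$. Using (v) and \eqref{sign} we get
\begin{equation}\label{key}
\RE\bigl(h\bullet(\varphi-\chi)\bigr)^\flat=\PI\bigl[\langle\bar\lambda h^*,g-g_1\rangle\,d\LT-\bar\lambda\check h\bullet\check\varrho_1\,d\nu_1\bigr]\ge0.
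\end{equation}

First take $\chi(\lambda)=\varphi(e^{it}\lambda)$. Then \eqref{key} reads
$$\RE\frac{h(\lambda)\bullet(\varphi(\lambda)-\varphi(e^{it}\lambda))}\lambda\ge0.$$
Divide by $t$ and let $t\to0$ from both sides. It follows that $\IM(h\bullet\varphi')\equiv0$, so $h\bullet\varphi'$ is a real constant $c$.

Next take $\chi\equiv z\in D$ and put $G_z=h\bullet(\varphi-z)$. The inequality defining $P_D$ is strict, so \eqref{key} gives $\RE G_z^\flat>0$. In particular $G_z\in\KK\setminus\{0\}$ and $c=G^\flat_{\varphi(0)}(0)>0$.

The left inverse is now obtained in the standard way (cf. \cite[Lemma 8.2.2]{JP}, \cite[Lemma 3.4]{Z1}). Let $f_\varepsilon(z)$ be the zero of $G_z+\varepsilon\lambda$ from Lemma \ref{zeros}. It is simple, so $f_\varepsilon\in\OO(D,\DD)$. Also $f_\varepsilon(\varphi(0))=0$. Along some sequence $\varepsilon\to0$ these functions tend to $f\in\OO(D,\DD)$ with $G_z(f(z))=0$. By the Hurwitz theorem $G_z$ has no other zero. Since $G_{\varphi(w)}(w)=0$, we have $f(\varphi(w))=w$. Differentiating $G_z(f(z))=0$ at $z=\varphi(w)$ gives $c\,\nabla f(\varphi(w))=h(w)$. This is (vii), and the bound in (vi) follows from Lemma \ref{nec}.
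\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A bounded $h$ satisfies \eqref{hyp}. So Lemmas \ref{nec} and \ref{suff} give everything except the implication from (ii$'$) to (ii).

Assume (i), (ii$'$), (iii) and (iv), and put
$$\psi(\lambda)=\frac1{2\pi}\int_\TT\frac{\zeta+\lambda}{\zeta-\lambda}\,\check\varrho(\zeta)\,d\nu(\zeta),\qquad\varphi^a=\varphi-(0,\psi).$$
The boundary measure of $\varphi^a$ is $g\,d\LT$. By (i) and Lemma \ref{pairing}(a), the function $h(\lambda)\bullet(\varphi^a(\lambda)-\varphi^a(e^{it}\lambda))$ lies in $\KK$ for all real $t$. As in the previous proof, $h\bullet(\varphi^a)'$ is constant. By (ii$'$), so is $\check h\bullet\psi'$. Hence
$$(\check h\bullet\psi)'=\check h'\bullet\psi+\mathrm{const}.$$
The mean of $\|\psi\|$ over the circle of radius $r$ is $O(\log\frac2{1-r})$, which is integrable in $r$. Therefore $\check h\bullet\psi\in H^1$. Comparing \eqref{flat} with Lemma \ref{pairing} for the map $(0,\psi)$, we see that the singular measure $\bar\lambda\check h\bullet\check\varrho\,d\nu$ is absolutely continuous. So it is null, and (ii) holds.
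\end{proof}

\section{Applications of Theorem \ref{main} to unbounded dual maps}\label{hardy}

Let $D\in\AAA^n_d$, and let $Y$ be $\BMOA$ or $H^p$ with $1\le p<\infty$. We call $Y$ \emph{sufficient for} $D$ if every $\varphi\in\MM^n_d$ which satisfies (i)--(iv) with some $h\in\HH^n_d$ of class $Y$ is a complex geodesic for $D$. The hypotheses on $\varphi$ and $h$ in \cite[Theorem 3.9]{ZZ} are the inclusion $\varphi(\DD)\subset D$, condition (i), and equality in (ii). By Lemmas \ref{image} and \ref{suff} they are equivalent to (i)--(iv). So that theorem says that $H^1$ is sufficient when $\hat D$ is bounded, and the question raised there is whether $H^1$ is sufficient for every $D\in\AAA^n_d$.

\begin{THE}\label{positive}
Let $D\in\AAA^n_d$. The following classes are sufficient for $D$:
\begin{enumerate}[(a)]
\item $\BMOA$, always,
\item $H^p$, if $\theta(\hat D)<1$ and $p>1/(1-\theta(\hat D))$,
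\item $H^1$, if $\IM\hat z$ is bounded on $D$.
\end{enumerate}
In each case a map $h\in\HH^n_d$ of that class which satisfies (i)--(iv) is bounded.
\end{THE}

\begin{THE}\label{negative}
Let $D\in\AAA^n_0$, $v\in\INT S_D$ and $\tau\in(0,1)$ be such that $e^{\pm i\pi\tau/2}v\in S_D$. Then $H^p$ is not sufficient for $D$ if $1\le p<1/(1-\tau)$. In particular, $H^1$ is not sufficient for any $D\in\AAA^n_0$ with $\INT S_D\ne\varnothing$.
\end{THE}

\begin{CRL}\label{threshold}
Let $D\in\AAA^n_0$. Assume that $\INT S_D\neq\varnothing$ and that $\partial S_D$ contains no non-trivial complex affine disc. Then $H^p$ is sufficient for $D$ if $p>1/(1-\theta(D))$, and it is not if $p<1/(1-\theta(D))$.
\end{CRL}

For $n=1$, bounded domains, strips and half-planes are covered by Theorem \ref{positive}(c). The next theorem settles all other domains.

\begin{THE}\label{plane}
Let $D\in\AAA^1_0$ be unbounded, and rotated so that the positive half-axis bisects $S_D$. Let $R:\DD\to D$ be a conformal map with $R(1)=\infty$, and let $\ell(t)$ be the length of $D\cap\{\RE z=t\}$. Then:
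\begin{enumerate}[(a)]
\item $H^p$ is sufficient for $D$ iff the function $k=1/((1-\lambda)^2R')$ is not in $H^p$,
\item $H^1$ is sufficient for $D$ iff $\displaystyle\int^\infty\frac{dt}{\ell(t)^2}=\infty$.
\end{enumerate}
\end{THE}

The positive part rests on the following lemma.

\begin{LEM}\label{aperture}
Let $U\subset\CC^m$ be a convex domain and let $\theta(U)<\tau<1$. Then $\OO(\DD,U)\subset H^q$ for $1<q<1/\tau$.
\end{LEM}

\begin{proof}
We use induction on $m$. The case of bounded $U$, which includes $m=0$, is trivial. Let $C$ be the recession cone of $U$.

Suppose first that $U$ contains no real line. The cones $C_\pm=e^{\pm i\pi\tau/2}C$ contain no line, and $C_+\cap C_-=\{0\}$ because $\tau>\theta(U)$. Hence $0$ is not in the convex hull of the unit vectors of $C_+\cup(-C_-)$. So some real linear functional is positive on $C_+\setminus\{0\}$ and negative on $C_-\setminus\{0\}$. Write it as $y\mapsto\IM(a\bullet y)$. The two inequalities say that $a\bullet y$ lies in $\Sigma=\{\zeta\neq0:|\arg\zeta|<\pi\tau/2\}$ for all $y\in C\setminus\{0\}$.

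All limit directions of $U$ at infinity belong to $C$. Hence for a large constant $A$
$$A+a\bullet z\in\Sigma,\qquad\|z\|\le A\,|A+a\bullet z|,\qquad z\in U.$$
Holomorphic functions with values in $\Sigma$ lie in $H^q$, so the claim follows.

If $U$ contains a real line, choose complex linear coordinates $z=(z',z_m)$ in which its direction is $(0,i)$. Since $\theta(U)<1$, we have $(0,\pm1)\notin C$. Consequently, for some $A$,
\begin{equation}\label{lift}
|\RE z_m|\le A(1+\|z'\|),\qquad z\in U.
\end{equation}
Let $U'\subset\CC^{m-1}$ be the projection of $U$ and let $C'$ be its recession cone. By \eqref{lift}, every $y\in C'$ lifts to a vector $(y,x)\in C$ with $x\in\RR$. Suppose that $e^{\pm i\alpha}v\in C'$ with $v\ne0$ and $0<\alpha<\pi/2$, and let $(e^{\pm i\alpha}v,x_\pm)$ be lifts. Choose $u\in\CC$ with $\RE(e^{\pm i\alpha}u)=x_\pm$. Then $e^{\pm i\alpha}(v,u)\in C$. This shows that $\theta(U')\le\theta(U)$. By induction the first $m-1$ components of any map in $\OO(\DD,U)$ lie in $H^q$. So does the last one, by \eqref{lift} and the M.~Riesz theorem.
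\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By Lemma \ref{suff} it is enough to check \eqref{hyp}. In case (a) it is assumed. In case (b) let $q$ be the exponent conjugate to $p$. Then $\theta(\hat D)<1/q$, so Lemma \ref{aperture} gives $\hat\varphi-\hat\chi\in H^q$, and the H\"older inequality applies. In case (c) the map $\hat\varphi-\hat\chi$ has bounded imaginary part, so it lies in $\BMOA$.
\end{proof}

Our counterexamples come from composing a geodesic with $\lambda^2$. This was done for the half-plane in \cite[Section 3]{Z1}, where the resulting map violates (ii). For $d=0$ there is no singular part to detect the failure.

\begin{OBS}\label{double}
Let $D\in\AAA^n_0$, and let $\varphi$ and a bounded $h$ satisfy (i)--(iv). Put $k=h/(1-\lambda)^2$. Then $\varphi^*\in P_D(-k^*)$ a.e. If $k\in H^p$, then $H^p$ is not sufficient for $D$.
\end{OBS}

\begin{proof}
On $\TT$ we have $-k^*=\bar\lambda h^*/|1-\lambda|^2$, which gives the first claim. Hence the map $\varphi(\lambda^2)$ satisfies (i) with the dual map $-\lambda k(\lambda^2)$. Conditions (ii) and (iii) are void, and (iv) is clear. But $\varphi(\lambda^2)$ is not injective.
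\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Fix $z_0\in D$. By the Lempert theorem there are complex geodesics $\varphi_j$, with left inverses $f_j$, and numbers $r_j\in(0,1)$ such that
$$\varphi_j(0)=z_0,\qquad\varphi_j(r_j)=z_0+jv.$$
The domain $D$ is taut. After passing to a subsequence, $\varphi_j$ tends locally uniformly to a complex geodesic $\varphi$ and $f_j$ to its left inverse $f$. In particular $r_j\to1$. The maps $h_j=(\nabla f_j)\circ\varphi_j$ tend to $h=(\nabla f)\circ\varphi$.

By Theorem \ref{main} and \eqref{flat}, the function $j^{-1}h_j\bullet(\varphi_j-z_0-jv)$ lies in $\KK\cap H^1$. It vanishes at $r_j$, so by Lemma \ref{zeros} it equals $(\lambda-r_j)(1-r_j\lambda)F_j$ with $\RE F_j\ge0$. As $j\to\infty$ it tends to $-h\bullet v$. Put $k=h/(1-\lambda)^2$. It follows that $F_j$ tends to $F=k\bullet v$, so $\RE F\ge0$.

By Observation \ref{double}, for a.e. $\lambda$ we have $\langle k^*(\lambda),y\rangle\ge0$ for all $y\in S_D$. Letting $y$ run through a ball around $v$, and then taking $y=e^{\pm i\pi\tau/2}v$, we obtain
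$$\|k^*\|\le C\RE F^*,\qquad|\arg F^*|\le\pi(1-\tau)/2\qquad\text{a.e.}$$
The first inequality shows that $\RE F>0$. So $\arg F$ is a bounded harmonic function, and the second inequality holds throughout $\DD$. Thus $F\in H^p$ for $p<1/(1-\tau)$. Since $k\in H^{1/4}$, Smirnov's theorem gives $k\in H^p$. Observation \ref{double} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
We have $0<\theta(D)<1$. A sector of opening $\pi\theta(D)$ contained in $S_D$ cannot lie in $\partial S_D$. By convexity its relative interior lies in $\INT S_D$. Apply Theorem \ref{negative} with $\tau=\theta(D)$, and Theorem \ref{positive}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
We start with some properties of $R$. It extends to a homeomorphism of $\CDD$ onto $\overline D\cup\{\infty\}$. Since $D$ is convex, there is a probability measure $\sigma$ on $\TT$ (see \cite[Chapter 3]{Po}) with
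\begin{equation}\label{SC}
\frac{R'(0)}{R'(\lambda)}=\exp\Bigl(2\int_\TT\log(1-\bar\zeta\lambda)\,d\sigma(\zeta)\Bigr).
\end{equation}
The map $R$ is a complex geodesic with the bounded dual map $1/R'$. So $k\in H^{1/4}$, and $k$ is bounded away from the point $1$.

Put $\Phi(s)=R(\frac{s-1}{s+1})$ for $\RE s\ge0$, so that $k(\frac{s-1}{s+1})=1/(2\Phi'(s))$. After a translation, $|z|\le C\RE z$ on $D$. For large $t_0$ the set $\partial D\cap\{\RE z\ge t_0\}$ consists of two Lipschitz graphs over $[t_0,\infty)$, which are traced by $\Phi(iy)$ as $y\to\pm\infty$. In particular $\RE\Phi(iy)$ is eventually monotone at both ends. Since $\RE\Phi$ is positive and harmonic, $\int\RE\Phi(iy)(1+y^2)^{-1}dy<\infty$. Hence $\Phi(iy)=O(|y|)$, and Smirnov's theorem shows that
\begin{equation}\label{growth}
(1-\lambda)R\ \text{ is bounded}.
\end{equation}

(a) If $k\in H^p$, then $H^p$ is not sufficient by Observation \ref{double}.

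Conversely, let $\varphi=R\circ I$ satisfy (i)--(iv) with $h\in H^p$, and suppose that it is not a geodesic. Then $I:\DD\to\DD$ is not an automorphism. It is inner, because $\varphi^*\in\partial D$ a.e. Recall that $I^*$ pulls null sets back to null sets, and that composition with $I$ commutes a.e. with taking radial limits of Hardy class functions. Off a countable set, $\partial D$ has a unique outer normal. Comparing (i) for $\varphi$ and for $R$, we see that a.e. on $\TT$ the number $\bar\lambda h$ is a positive multiple of $1/(I\,R'(I))$.

Put
$$Q=\frac{R-R(0)}\lambda,\qquad b=\frac Q{R'},\qquad G=-(1-I)^2\,h\cdot(Q\circ I).$$
By (i) for $R$ we have $\RE b^*>0$ a.e., and hence $\RE b>0$, as $b\in H^1$. By \eqref{growth}, $G\in H^1$. Almost everywhere on $\TT$,
$$\bar\lambda G=|1-I|^2\,\bar\lambda h\,(R(I)-R(0))$$
is a positive multiple of $b\circ I$. Thus $G\in\KK$. Write $G=(\lambda-a)(1-\bar a\lambda)F$ as in Lemma \ref{zeros}. The bounded harmonic functions $\arg F$ and $\arg(b\circ I)$ have the same boundary values. So $F=c\,(b\circ I)$ with $c>0$, that is,
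$$h=-c\,(\lambda-a)(1-\bar a\lambda)\,(k\circ I).$$

Let $\sigma_\omega$, $\omega\in\TT$, be the Clark measures of $I$, defined by $\PI[\sigma_\omega]=\RE\frac{\omega+I}{\omega-I}$. They depend weakly-* continuously on $\omega$. Aleksandrov's disintegration formula (see \cite[Chapter 9]{CMR}) gives
$$\int_\TT|h^*|^p\,d\LT=\frac{c^p}{2\pi}\int_\TT|k^*(\omega)|^p\,m(\omega)\,d\LT(\omega),\qquad m(\omega)=\int_\TT|\lambda-a|^{2p}\,d\sigma_\omega(\lambda).$$
The function $m$ is continuous. Moreover $m(1)>0$, since otherwise $\sigma_1$ would be a point mass and $I$ an automorphism. Hence $|k^*|^p$ is integrable near $1$, and $k\in H^p$.

(b) Let $0<|t|<1/2$, $r=1-|t|$, and $\lambda=\rho e^{it}$ with $r\le\rho<1$. For $\zeta\in\TT$ we have $|\lambda-r|\le2|t|\le2|\zeta-r|$, so $|\zeta-\lambda|\le3|\zeta-r|$. By \eqref{SC}, $|k^*(e^{it})|\le C|k(1-|t|)|$. Together with the Fej\'er--Riesz inequality this shows that $k\in H^1$ iff $\int_0^1|k(r)|\,dr<\infty$, that is, iff
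\begin{equation}\label{J}
\int^\infty\frac{dx}{x^2|\Phi'(x)|}<\infty.
\end{equation}

We change the variable to $t(x)=\RE\Phi(x)$. For $\varepsilon>0$ the iterates of $\Phi^{-1}(\Phi+\varepsilon)$ tend to $\infty$, so by the Wolff lemma this map does not decrease the real part. Differentiating at $\varepsilon=0$ gives $\RE\Phi'\ge0$. Thus $\arg\Phi'$ is a harmonic function with values in $[-\pi/2,\pi/2]$. Its boundary value at a.e. $iy$ is the argument of the inner normal at $\Phi(iy)$, which tends to $\mp\pi(1-\theta(D))/2$ as $y\to\pm\infty$. By the Poisson formula $\arg\Phi'(x)\to0$ as $x\to\infty$. So $t'(x)$ is comparable to $|\Phi'(x)|$ for large $x$.

Let $\delta=\delta_D(\Phi(x))$. By the Koebe theorem $\delta$ is comparable to $x|\Phi'(x)|$. Clearly $\ell(t(x))\ge2\delta$. For the reverse estimate, note that each of the arcs $\Phi(\pm i[x,\infty))$ has harmonic measure $1/4$ at $\Phi(x)$. Comparison with a supporting half-plane gives an absolute constant $K$ such that the part of $\partial D$ farther than $K\delta$ from $\Phi(x)$ has harmonic measure less than $1/4$. So for large $x$ both Lipschitz graphs pass within $K\delta$ of $\Phi(x)$, and therefore $\ell(t(x))\le C\delta$.

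Consequently the integral \eqref{J} converges iff $\int^\infty\ell(t)^{-2}dt$ does. Now (b) follows from (a).
\end{proof}

\begin{EX}
The simplest counterexample to the question of \cite{ZZ} is the sector $D=\{z\neq0:|\arg z|<\pi\theta/2\}$, $0<\theta<1$, with
$$\varphi(\lambda)=\Bigl(\frac{1+\lambda^2}{1-\lambda^2}\Bigr)^\theta,\qquad h(\lambda)=-\lambda\Bigl(\frac{1+\lambda^2}{1-\lambda^2}\Bigr)^{1-\theta}.$$
Here (i)--(iv) hold and $h\in H^p$ for all $p<1/(1-\theta)$. So in Theorem \ref{main} boundedness cannot be replaced by membership in any fixed $H^p$, $p<\infty$.
\end{EX}

\begin{EX}
The endpoint $p=1/(1-\theta)$ cannot be included in Theorem \ref{positive}(b) for any $\theta\in[0,1)$. Put $A=e^{2/(1-\theta)}$ and $\zeta=s+A$, and define $\Phi$ on $\{\RE s\ge0\}$ by
$$\Phi'(s)=\zeta^{\theta-1}\log^2\zeta.$$
Since $\RE(\zeta\log\zeta)\le\RE\zeta\,\log|\zeta|$, we have
$$\RE\frac{\Phi''}{\Phi'}=\RE\Bigl(\frac{\theta-1}\zeta+\frac2{\zeta\log\zeta}\Bigr)\le\Bigl(\theta-1+\frac2{\log A}\Bigr)\RE\frac1\zeta=0.$$
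So $\arg\Phi'(iy)$ decreases from $\pi(1-\theta)/2$ to $-\pi(1-\theta)/2$. Hence $\RE\Phi'>0$, and $\Phi$ maps the half-plane conformally onto a domain $D\in\AAA^1_0$ with $\theta(D)=\theta$ and $\Phi(\infty)=\infty$. For $p=1/(1-\theta)$ the integral $\int|\Phi'(iy)|^{-p}(1+y^2)^{-1}dy$ converges. This means that $k\in H^p$, so $H^p$ is not sufficient for $D$.

Multiplying $D$ by discs and vertical strips, and extending $\varphi$ by constants and $h$ by zeros, we get such examples in every $\AAA^n_d$ with $d<n$.
\end{EX}

\begin{RM}
Two questions about unbounded dual maps are left open. If $\hat D$ contains a half-plane of a complex line, we do not know whether some $H^p$ with $p<\infty$ must be sufficient for $D$. For $n\ge2$ we have no counterpart of the geometric characterization in Theorem \ref{plane}(b).
\end{RM}

\end{document}
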